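# Exact ground states of the Coulomb frustrated Ising ferromagnet at intermediate and strong frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exact ground states of the Ising ferromagnet frustrated by the lattice Coulomb potential, in any dimension and with no assumption on their shape. On the cubic lattice the ground states are obtained for all ratios $Q/J\ge 0.991$ of Coulomb to exchange coupling, except in four intervals of total length less than $0.7$. They include an infinite cascade of phases with exact transition points, three phases whose degeneracy grows exponentially with the linear size, and two phases modulated with periods 5 and 7. The last two are absent from the accepted phase diagram. We also show that the coexistence line from which the largest mean-field "flower" was thought to grow is not an equilibrium line.

## I. Introduction

A system that tends to separate into two phases, but must remain neutral on large scales, breaks up into domains of finite size. This happens in diblock copolymer melts [1], in oil–water–surfactant mixtures [2], and in models of doped antiferromagnets [3]. When the domains are only a few lattice spacings wide, the lattice itself takes part in selecting the pattern.

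The simplest model of this situation is the Coulomb frustrated Ising ferromagnet. Grousson, Tarjus and Viot [4] compared the energies of rectangular patterns and of layered sequences. As the frustration grows, they found lamellar, tubular, orthorhombic and Néel phases, and this diagram has guided later simulations [5]. Such a comparison gives only upper bounds on the ground-state energy. Matching lower bounds are known for the Coulomb lattice gas without exchange [6], for power-law interactions in one dimension [7], and for wide stripes when the repulsion decays rapidly [8]. Recently Reggiani proved that lamellae are optimal in the continuum Coulomb problem [9]. To our knowledge, none of these results reaches the regime in which exchange and Coulomb repulsion compete on the scale of the lattice.

Here we derive sharp lower bounds in that regime. They confirm part of the diagram of Ref. [4] and contradict other parts. Section II defines the model and gives the two formulas on which the bounds rest. Section III presents the ground states, and Sec. IV the consequences for mean-field theory. Section V discusses what remains open. The lower bounds are proved in the appendices.

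## II. The Coulomb frustrated Ising ferromagnet

Spins $S_x=\pm1$ occupy the $N=L^d$ sites of a periodic hypercubic lattice, with $L\ge4$ even and $\sum_xS_x=0$. We write $\bar f=N^{-1}\sum_xf_x$, $\langle f,g\rangle=\overline{fg}$, and $\|f\|^2=\langle f,f\rangle$. Define

$$(\Delta f)_x=\sum_{x'\sim x}(f_x-f_{x'}),\qquad \Lambda=4d,\qquad D=\Lambda-\Delta ,$$

where $x'\sim x$ denotes nearest neighbors. Then

$$\langle f,\Delta g\rangle=\frac1N\sum_{\rm bonds}(f_x-f_{x'})(g_x-g_{x'}),\qquad
\langle f,Dg\rangle=\frac1N\sum_{\rm bonds}(f_x+f_{x'})(g_x+g_{x'}).\tag{1}$$

Thus $0\le\Delta\le\Lambda$. The kernel of $D$ is spanned by the Néel pattern $\epsilon_x=(-1)^{x_1+\dots+x_d}$.

The Hamiltonian is

$$H=-J\sum_{\rm bonds}S_xS_{x'}+\frac Q2\sum_{x\ne x'}v(x-x')S_xS_{x'},\qquad J,Q>0 .$$

As in the analytical treatment of Ref. [4], $v$ is the kernel of $4\pi\Delta^{-1}$, with the inverse taken on functions of zero mean. Hence $H/N=\frac J2[E(S)-c]$, where $c=2d+Qv(0)/J$ and

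$$E(S)=\langle S,(\Delta+\kappa\Delta^{-1})S\rangle,\qquad \kappa=4\pi Q/J .$$

All lower bounds below hold for every $L$. They are attained when $L$ is a multiple of the period of the structure exhibited, and "ground state" refers to such sizes.

Fix $\ell>0$ and put $\eta=\ell^2/\kappa-1$. For $f$ of zero mean and $u=(\Delta-\ell)f$,

$$\langle f,(\Delta+\kappa\Delta^{-1})f\rangle=\Big(\ell+\frac\kappa\ell\Big)\|f\|^2+\frac{\kappa}{\ell^2}\Big[\eta\langle f,u\rangle+\langle u,\Delta^{-1}u\rangle\Big].\tag{2}$$

This is checked on each eigenvalue of $\Delta$. Call a bond *broken* if its spins are opposite, and let $\nu_x$ count the broken bonds at $x$. Since $\Delta S=2\nu S$, the choice $f=S$ gives $u=\tau S$ with $\tau=2\nu-\ell$, and

$$E=\ell+\frac\kappa\ell+\frac\kappa{\ell^2}W,\qquad W=\eta\,\bar\tau+\langle u,\Delta^{-1}u\rangle .\tag{3}$$

The second formula is the variational principle of electrostatics. For any potential $\phi$,

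$$\langle u,\Delta^{-1}u\rangle\ge2\langle\phi,u\rangle-\langle\phi,\Delta\phi\rangle,\tag{4}$$

with equality if $\Delta\phi=u$.

At $\eta=0$, Eq. (3) is the Luttinger–Tisza bound [10], which identifies commensurate ground states at isolated couplings (see also Ref. [11]). To go further we take $\ell$ to be an integer and use the fact that $u$ is then integer valued.

## III. Phase diagram at zero temperature

Following Ref. [4], $m_1\times\dots\times m_d$ denotes a product of square waves with half-periods $m_i$.

### A. Even phases

**Theorem 1.** *Let $d\ge1$, $1\le n\le2d$, and*

$$\frac{2d+n-1}{2d+n+1}<\frac{\kappa}{4n^2}<\frac{2d+n+1}{2d+n-1}.\tag{5}$$

*Then $E\ge2n+\kappa/(2n)$. Equality holds if and only if every spin has exactly $n$ opposite neighbors.*

The proof is in Appendix A. The bound is attained for every $n$, because a direction with $m_i=1$, $2$ or $\infty$ contributes $2$, $1$ or $0$ to $\nu$.

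For $n=1$ the only ground states are lamellae of width 2. Indeed, a plaquette has an even number of broken bonds, and no two of them may share a site. Broken bonds therefore form complete parallel planes, two spacings apart. Multiplying by $\epsilon$ shows that $n=2d-1$ likewise allows only $1\times\dots\times1\times2$.

For $2\le n\le2d-2$ the ground states are highly degenerate. Let $S'(x_3,\dots,x_d)$ be a product pattern with $\nu\equiv n-2$, and let $g$ be any $L$-periodic sequence of signs. In

$$S_x=(-1)^{x_1}g(x_1+x_2)\,S'(x_3,\dots,x_d)\tag{6}$$

the four neighbors in the $(x_1,x_2)$ plane sum to zero, so $\nu\equiv n$. There are thus at least $2^L$ ground states. The entropy per site still vanishes as $L\to\infty$, since two adjacent layers determine a solution of $\Delta S=2nS$.

### B. Odd phases

**Theorem 2.** *Let $1\le r\le d$, $p=2r+1$, $\ell=4d-p$, and*

$$\Big|\frac{\ell^2}{\kappa}-1\Big|<\frac{p}{4d(4d-2)}.\tag{7}$$

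*Then*

$$E\ge\ell+\frac1p+\kappa\Big(\frac1\ell+\frac1{4d\,\ell^2}-\frac1{p\,\ell^2}\Big).\tag{8}$$

*Equality holds if and only if $(\Delta-\ell)S=\pm\epsilon$. Such configurations exist, and the number of sites in the unit cell of each of them is divisible by $p$.*

The bound and the divisibility are proved in Appendix B. To construct the states, choose a function $\sigma$ on $\mathbb Z/p\mathbb Z$ that equals $+1$ on $r+1$ residues and $-1$ on the other $r$. Set

$$S_x=\epsilon_x\,\sigma(x_1+2x_2+\dots+rx_r).\tag{9}$$

The $2r$ neighbors of a site in the first $r$ directions carry each of the other residues exactly once. Viewed as a function of $x$, $\sigma$ therefore satisfies $\Delta\sigma=p\sigma-1$. Hence $\Delta S=\epsilon D\sigma=\ell S+\epsilon$. Summing over sites shows that $S$ is neutral.

The labeling in Eq. (9) is that of the Golomb–Welch code [12]. The patterns $\sigma$, and those of Theorem 1, are known in combinatorics as perfect colorings [13]. Such colorings also saturate other spectral inequalities [14]. What is new here is their role as ground states over intervals of the coupling.

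### C. Strong frustration

A *domain* is a connected component of the graph of unbroken bonds. A *chain* is a domain whose graph is a path, possibly bent and possibly a single site. For $d\ge2$ define

$$\lambda=4d-4,\qquad \cosh\theta=2d-1,\qquad h_m=\tanh\frac{m\theta}2,$$

$$\kappa_\infty=\frac{\lambda^2}{h_1},\qquad \kappa_m=\frac{\kappa_\infty}{(m+1)h_m-mh_{m+1}},\qquad\kappa_0=\infty .$$

Because $\tanh$ is strictly concave on $(0,\infty)$, $\kappa_m$ decreases strictly to $\kappa_\infty$.

**Theorem 3.** *For every $\kappa\ge\lambda^2$,*

$$E_{\min}=\lambda+\frac\kappa\lambda+\min\Big\{0,\ \inf_{m\ge1}\frac4m\Big(1-\frac{\kappa h_m}{\kappa_\infty}\Big)\Big\}.\tag{10}$$

*For $\lambda^2\le\kappa\le\kappa_\infty$, the ground states are the configurations with $\nu\equiv2d-2$.*

*For $\kappa_m<\kappa<\kappa_{m-1}$, they are the configurations with the following two properties. Every domain is a chain of $m$ sites. The two sites of each broken bond lie at equal distances from the nearest ends of their chains. One such configuration is $1\times\dots\times1\times m$.*

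The proof is in Appendix C.

### D. The cubic lattice

Table I collects the results for $d=3$.

**Table I.** Exact ground states on the cubic lattice. The $Q/J$ intervals are rounded inward.

| $\kappa$ | $Q/J$ | Ground states | $E_{\min}$ |
|---|---|---|---|
| $3$ to $16/3$ | 0.239–0.424 | $2\times\infty\times\infty$ | $2+\kappa/2$ |
| $112/9$ to $144/7$ | 0.991–1.637 | $\nu\equiv2$ | $4+\kappa/4$ |
| $3000/127$ to $3000/113$ | 1.880–2.112 | odd phase, $p=7$ | $36/7+83\kappa/420$ |
| $144/5$ to $45$ | 2.292–3.580 | $\nu\equiv3$ | $6+\kappa/6$ |
| $1176/25$ to $1176/23$ | 3.744–4.068 | odd phase, $p=5$ | $36/5+59\kappa/420$ |
| $576/11$ to $32\sqrt6$ | 4.167–6.237 | $\nu\equiv4$ | $8+\kappa/8$ |
| $32\sqrt6$ to $1080/13$ | 6.238–6.611 | chains, all $m\ge3$ in turn | Eq. (10) |
| $1080/13$ to $120$ | 6.612–9.549 | $1\times1\times2$ | $10+\kappa/10$ |
| above $120$ | above 9.550 | Néel | $12+\kappa/12$ |

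The last three rows prove the orthorhombic cascade and the transition points proposed in Ref. [4]. Elsewhere that diagram needs correction.

The phases $1\times\infty\times\infty$, $1\times2\times\infty$ and $1\times1\times\infty$ are single members of the degenerate families $\nu\equiv2,3,4$. In particular the tubes $2\times2\times\infty$, reported to be never stable, are ground states throughout the second row.

In the third and fifth rows, Ref. [4] predicts tubular phases. A pattern invariant along an axis cannot satisfy $(\Delta-\ell)S=\pm\epsilon$, so no tubular phase is a ground state there.

Finally, the predicted transition between lamellae of widths 2 and 1 at $\kappa=8$ does not occur. Take the state (9) for $d=r=2$ and extend it uniformly along $x_3$. Calling it $S^*$, we have from Eq. (8)

$$E(S^*)=\frac{16}5+\frac{13\kappa}{40}.\tag{11}$$

This is below $2+\kappa/2$ for $\kappa>48/7$, and below $4+\kappa/4$ for $\kappa<32/3$.

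Now let $S$ depend on one coordinate only. Theorem 1 with $d=n=1$ gives $E\ge2+\kappa/2$ for $2\le\kappa\le8$, the endpoints following by continuity. Since $\langle S,\Delta^{-1}S\rangle\ge1/4$ for such $S$, it follows that $E\ge4+\kappa/4$ for $\kappa\ge8$. Therefore no configuration layered along an axis is a ground state for $48/7<\kappa<32/3$, a range that contains $0.546\le Q/J\le0.848$.

## IV. Mean-field theory

We set $k_B=J=1$. Up to a constant, the mean-field free energy per site is

$$F(m)=\tfrac12\langle m,(\Delta+\kappa\Delta^{-1}-c)m\rangle+T\,\overline{I(m)},\qquad I(s)=\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)} .$$

It is minimized over local magnetizations with $|m_x|\le1$ and $\bar m=0$.

### A. Persistence of the even phases

Let $\ell=2n$ and $T_\ell=c-\ell-\kappa/\ell$, and suppose that

$$|\eta|<\frac1{2\Lambda},\qquad 0<T<T_\ell-2(\Lambda+1)^2\Big|1-\frac\kappa{\ell^2}\Big| .\tag{12}$$

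Let $\mu>0$ solve $\mu=\tanh(T_\ell\mu/T)$. *Then the global minimizers of $F$ are exactly the profiles $\mu S$ with $\nu\equiv n$.* The region (12) is a narrow wedge whose tip, at $\kappa=\ell^2$, lies on the critical line.

To prove this, put $G(s)=TI(s)-T_\ell s^2/2$. The function $G'(s)/s$ is convex in $s^2$, equals $T-T_\ell$ at $s=0$, and vanishes at $s=\mu$. Comparing it with the line through these two points and integrating gives

$$G(s)-G(\mu)\ge\frac{T_\ell-T}{4\mu^2}(s^2-\mu^2)^2\ge\frac{T_\ell-T}4(|s|-\mu)^2 .$$

Write $m=\mu S+w$, where $S=\pm1$ has the sign of $m$. Put $A=\Delta-\ell$ and $u=Am$. Then

$$\langle m,u\rangle=\mu^2\langle S,AS\rangle+2\langle u,w\rangle-\langle w,Aw\rangle .$$

The values of $AS$ are even integers, so

$$\mu^2|\langle S,AS\rangle|\le\tfrac12\|u-Aw\|^2\le\|u\|^2+\Lambda^2\|w\|^2 .$$

Hence $|\langle m,u\rangle|\le2\|u\|^2+(\Lambda+1)^2\|w\|^2$. Equation (2) and $\Delta\le\Lambda$ now give

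$$F(m)-G(\mu)\ge\frac\kappa{2\ell^2}\Big(\frac1\Lambda-2|\eta|\Big)\|u\|^2+\Big[\frac{T_\ell-T}4-\frac{(\Lambda+1)^2}2\Big|1-\frac\kappa{\ell^2}\Big|\Big]\|w\|^2 .$$

Both coefficients are positive under Eq. (12). The minimum $G(\mu)$ is therefore reached exactly when $u=w=0$.

### B. The first branching process

In Ref. [4], the lamellar phases $\langle1\rangle$ and $\langle2\rangle$ coexist along a line near $\kappa=8$. The line ends at a branching point where the mixed phase $\langle12\rangle$ appears. We show that none of these three phases is in equilibrium there.

The profiles $\langle1\rangle$ and $\langle2\rangle$ have the form $\mu S$ with constant $\mu>0$. Replacing $S$ by $S^*$ leaves the entropy unchanged. By Eq. (11), it lowers the energy for $48/7<\kappa<32/3$, at any temperature.

The profile $\langle12\rangle$ repeats the values $(0,-a,a)$ and is an eigenfunction of $\Delta$ with eigenvalue 3. Compare it with

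$$m'=\frac{5a}6\Big[S^*-\frac15(-1)^{x_1+x_2}\Big].$$

Since $\Delta S^*=3S^*+(-1)^{x_1+x_2}$, we also have $\Delta m'=3m'$. The modulus of $m'$ is $2a/3$ on three fifths of the sites and $a$ on the rest. Both profiles thus have mean square $2a^2/3$, and so the same energy. The series for $I$ gives $I(2a/3)<\frac49I(a)$, whence

$$\overline{I(m')}=\tfrac35I(2a/3)+\tfrac25I(a)<\tfrac23I(a).$$

The right side is the value of $\overline I$ in $\langle12\rangle$. That phase is therefore not a global minimizer for any $\kappa$ and any $T>0$.

## V. Discussion

The exact phase diagram differs in two ways from what the analogy with the axial next-nearest-neighbor Ising model [15] suggests. First, the large degeneracy is not confined to a multiphase point. It fills intervals of the coupling, because the energy depends only on $\Delta$, which has many Ising eigenfunctions. Second, new periods are not obtained only by stacking layers. The odd phases are modulated obliquely to the axes and are stable already at $T=0$.

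The solution is not complete. We have not treated $\kappa\le3$, and five intervals between the rows of Table I remain open. We do not claim that $S^*$ is a ground state in three dimensions, although it is one in two dimensions by Theorem 2.

At least one of the four upper intervals contains further phases. Let $s$ have period 8 and values $(0,1,1,1,0,-1,-1,-1)$. Put $S=(-1)^{x_3}s(x_1+x_2)$ where $s\neq0$. On the remaining planes, take $(-1)^{x_1}$ times a square wave of half-period 2 in $x_3$. These two parts have different wave numbers along $x_3$, so their energies add. The potential of the first has values $\pm(5,6,5)/28$, and the second is an eigenfunction with eigenvalue 6. This gives

$$E=\Big(4+\frac\kappa7\Big)+\Big(\frac32+\frac\kappa{24}\Big).$$

At $\kappa=360/13$, where the $p=7$ and $\nu\equiv3$ energies cross, this energy is lower than both.

Our proofs use the lattice Green's function in an essential way. The potential $1/|x|$ will in general split the degeneracies found here. Thermal fluctuations beyond mean-field theory may also select among the degenerate states.

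## Appendix A: Energy bound for the even phases

Take $\ell=2n$ in Eq. (3), so that $\tau$ is even. Put $s=1$ if $\eta\le0$ and $s=-1$ otherwise, and let $K=2d+n+s$. Condition (5) says that $|\eta|<2/K$. Define

$$B=\{x:s\tau_x>0\},\qquad X=\frac1N\sum_{x\in B}|\tau_x| .$$

Then $\eta\bar\tau\ge-|\eta|X$.

Let $f=S\,1_B$, so that $\langle f,u\rangle=sX$. In the sum $\sum(f_x-f_{x'})^2$, share each bond equally among those of its endpoints that lie in $B$. An endpoint receives at most 2 from a broken bond and at most 1 from an unbroken one. Its total is at most $2d+\nu_x$. With $j=|\tau_x|/2\ge1$, this equals $2d+n+sj\le Kj$. Hence $\langle f,\Delta f\rangle\le KX/2$.

Equation (4) with $\phi=2sf/K$ gives $\langle u,\Delta^{-1}u\rangle\ge2X/K$, and so

$$W\ge(2/K-|\eta|)X\ge0 .$$

If $W=0$, then $X=0$. This implies $\eta\bar\tau\ge0$, hence $\langle u,\Delta^{-1}u\rangle=0$ and $\nu\equiv n$. Conversely, $\nu\equiv n$ gives $W=0$. ∎

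## Appendix B: Energy bound for the odd phases

Here $\ell$ is odd, so $\tau$ and $u$ take odd values. Since $DS=pS-u$,

$$Y:=\langle u,DS\rangle=p\bar\tau-\overline{\tau^2}.$$

The bond sums $u_x+u_{x'}$ are even, and so is $(Du)_x=\sum_{x'\sim x}(u_x+u_{x'})$. An even integer $z$ satisfies $z^2\ge2|z|$. Applying this bond by bond in Eq. (1), and then site by site in $Y=\langle Du,S\rangle$, we find

$$\langle u,Du\rangle\ge|Y|,\qquad\|Du\|^2\ge2|Y| .\tag{B1}$$

Let $t\in(0,\Lambda]$ and $\delta=\Lambda-t$. The tangent to $1/t$ at $t=\Lambda-2$ gives $1/t\ge(\Lambda-4+\delta)/(\Lambda-2)^2$. Inserting this in $1/t=1/\Lambda+\delta/(\Lambda t)$ and using Eq. (B1),

$$\langle u,\Delta^{-1}u\rangle\ge\frac{\overline{\tau^2}}\Lambda+\frac{(\Lambda-4)\langle u,Du\rangle+\|Du\|^2}{\Lambda(\Lambda-2)^2}\ge\frac{\overline{\tau^2}}\Lambda+\frac{|Y|}{\Lambda(\Lambda-2)} .\tag{B2}$$

Substituting $\bar\tau=(Y+\overline{\tau^2})/p$ in Eq. (3) gives

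$$W\ge\Big(\frac1\Lambda+\frac\eta p\Big)\overline{\tau^2}+\Big(\frac1{\Lambda(\Lambda-2)}-\frac{|\eta|}p\Big)|Y| .$$

Both coefficients are positive by Eq. (7), and $\tau^2\ge1$. Thus $W\ge1/\Lambda+\eta/p$, which is Eq. (8).

Equality requires $\tau^2\equiv1$, $Y=0$, and equality in Eq. (B2). It then forces $Du=0$, so $u=\pm\epsilon$. Conversely, $u=\pm\epsilon$ makes every step an equality.

In a ground state $\bar\tau=1/p$, so $\tau=1$ on a fraction $(r+1)/p$ of the sites. Since $r+1$ and $p$ are coprime, $p$ divides the size of the unit cell. ∎

## Appendix C: Decomposition into domains

Take $\ell=\lambda$, so that $\eta\le0$. If $z_x$ counts the unbroken bonds at $x$, then $\tau_x=2(2-z_x)$. For a domain $C$ with $b$ bonds, $\sum_C\tau=4(|C|-b)$. This equals 4 if $C$ is a tree and is nonpositive otherwise.

Use $\phi=S\psi$ in Eq. (4). Write $\Delta=\Lambda-D$ and discard the broken bonds from $\langle\phi,D\phi\rangle$. The discarded terms are $(\psi_x-\psi_{x'})^2\ge0$. We obtain $NW\ge\sum_Cw_C$, where

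$$w_C=\sum_{x\in C}\big(\eta\tau_x+2\tau_x\psi_x-\Lambda\psi_x^2\big)+\sum_{{\rm bonds\ of\ }C}(\psi_x+\psi_{x'})^2 .$$

The function $\psi$ may be chosen separately on each domain.

*Chains.* On a chain with sites $j=1,\dots,m$, take

$$\psi_j=\frac{\cosh\big[(j-\frac{m+1}2)\theta\big]}{\cosh(m\theta/2)\cosh(\theta/2)} .$$

Extended to all $j$, it satisfies $(\Lambda-2)\psi_j=\psi_{j-1}+\psi_{j+1}$ and $\psi_0+\psi_1=\psi_m+\psi_{m+1}=2$. On the chain, therefore,

$$(\Lambda-z_x)\psi_x-\sum_{x'\ {\rm joined\ to}\ x\ {\rm in}\ C}\psi_{x'}=\tau_x .\tag{C1}$$

Multiplying by $\psi_x$ and summing gives

$$w_C=4\eta+\sum_C\tau\psi=4\eta+4\psi_1=4(\eta+1-h_1h_m)=:w_m .$$

*Other domains.* Take $\psi=\tau/\Lambda$, which gives $w_C\ge\eta\sum_C\tau+\sum_C\tau^2/\Lambda$. If $C$ is not a tree, then $w_C\ge0$, and $w_C=0$ requires $\tau=0$ on $C$. A tree that is not a chain has at least three leaves and a branching site, so $\sum_C\tau^2\ge16$. Since $h_1^2=1-1/d$, such a tree has

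$$w_C\ge4\eta+4/d=w_1>w_{|C|} .$$

Set $\omega=\min\{0,\inf_mw_m/m\}$. Every domain satisfies $w_C\ge\omega|C|$, so $W\ge\omega$. Because $(\kappa/\lambda^2)w_m=4(1-\kappa h_m/\kappa_\infty)$, this is the lower bound in Eq. (10).

If $\kappa\le\kappa_\infty$, every $w_m$ is positive. Equality then holds exactly when $\tau\equiv0$.

If $\kappa>\kappa_\infty$, then $\omega<0$. Moreover $w_m/m<w_{m+1}/(m+1)$ exactly when $\kappa>\kappa_m$, so $m$ is the unique optimal length for $\kappa_m<\kappa<\kappa_{m-1}$. Equality then requires that all domains be chains of this length and that the discarded terms vanish. Since $\psi_j$ decreases strictly with the distance to the nearest end, these are the two properties stated in Theorem 3.

Conversely, under these two properties Eq. (C1) reads $\Delta\phi=u$, so Eq. (4) is an equality and $W=w_m/m$. The pattern $1\times\dots\times1\times m$ has both properties, so the bound is attained for every $\kappa\ge\lambda^2$. ∎
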